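\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[title]{appendix}
\usepackage{hyperref}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Gravitational Waves from Close Mergers\\[0.5em]
of 2, 3 and $N$ Black Holes:\\[0.5em] the High Multipoles in Closed Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
We study the waves emitted when any number of black holes, of any masses, merge from Brill--Lindquist data in the close-limit approximation. The waveforms of this approximation have so far been obtained numerically. We derive the waveform of the $\ell$th multipole in closed form, with no fitted constant, and prove that its relative $L^2$ error over all retarded times is $O(\ell^{-6/7})$. The formula covers the rise, the peak and the ringdown. The energy radiated by a multipole of unit initial amplitude falls as $\ell^{1/7}e^{-4\pi\ell/\sqrt{27}}$, where the power $1/7$ comes from a degenerate saddle point at the Schwarzschild singularity. It follows that the close-limit series for the radiated energy converges if and only if every puncture is closer than $\frac12Me^{2\pi/\sqrt{27}}\approx1.675M$ to the center of mass. We also find the interference between consecutive multipoles, which produces the recoil, and show that its sign oscillates with $\ln\ell$. Finally, we give the leading recoil for $N$ holes and determine the configurations of three equal holes for which it vanishes.

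\section*{Introduction}
When black holes merge, the distorted remnant loses its asymmetry by emitting gravitational waves. The frequencies of these waves depend only on the remnant. Their amplitudes and phases depend on how the remnant was made, and finding them normally requires a computer. This is true even for the simplest initial data, those of Brill and Lindquist \cite{BL}, in which the holes start at rest.

Numerical relativity has treated three or more black holes for many years \cite{LZ,GBC,CFRS}. Recently Alotaibi \cite{Alotaibi} evolved Brill--Lindquist data for two and for three equal holes and extracted the $\ell=2$ modes of the Weyl scalar $\psi_4$. The binary showed the expected ringdown. The three-hole waveform was not resolved, and a symmetric triangle appeared to recoil, which was left as an open problem.

The main alternative to a simulation is the close-limit approximation of Price and Pullin \cite{PP}, which treats nearby holes as one perturbed Schwarzschild hole. Abrahams and Price \cite{AbP} applied it to a Brill--Lindquist binary and observed that each multipole has the same time profile for all time-symmetric, conformally flat data. Andrade and Price \cite{AnP} treated unequal masses and the recoil. These papers are the closest to ours. In all of them the profiles are found by integrating the Zerilli equation numerically, one multipole at a time.

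Analytic results exist for parts of the problem. The barrier at the photon sphere can be approximated by a parabola \cite{SW}, and Dolan and Ottewill \cite{DO} obtained the large-$\ell$ quasinormal excitation factors, which do not depend on the initial data. The merger model of \cite{BOB} is in closed form but takes the peak amplitude as an input. For a radially falling particle the radiated energy is known numerically to decrease exponentially with $\ell$ \cite{DRPP}, and the factor $e^{-4\pi M\omega}$ that we meet below also occurs in its high-frequency spectrum (see \cite{BD}).

In this work we determine the close-limit profiles themselves at large $\ell$, including amplitude and phase, with an error estimate. To our knowledge neither this waveform, equation \eqref{eq:main}, nor its consequences \eqref{eq:e}, \eqref{eq:c} and \eqref{eq:radius} have appeared before. The main step is to evaluate the exponentially small overlap between the initial data and the scattering states. We move this integral into the complex plane, as in Landau's method for semiclassical matrix elements \cite{LL}. The contour then passes the singularity $r=0$, which is also known to control the highly damped quasinormal modes \cite{MN}.

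We use units with $G=c=1$ and $2M=1$, where $M$ is the total mass. For a multipole $\ell\ge2$ we write
\[
k=\ell+\tfrac12,\qquad L=\ell(\ell+1),\qquad \mu=L-2 .
\]
The orbital frequency of the photon sphere is $\Omega=2/\sqrt{27}$. We put $\langle x\rangle=(1+x^2)^{1/2}$, and $C$ denotes positive constants independent of $k$.

\subsubsection*{The Close-Limit Decomposition}
Brill--Lindquist data have zero extrinsic curvature and spatial metric $\psi^4\delta_{ij}$, with
\[
\psi=1+\sum_{j=1}^N\frac{m_j}{2|\vec R-\vec R_j|},\qquad M=\sum_jm_j .
\]
Put the origin at the center of mass, and let $w_j=m_j/M$ and $\vec\rho_j=2\vec R_j/M$. Define $\chi$ by $|\vec R|=\frac12Me^{\chi}$. Outside the punctures,
\begin{equation}\label{eq:b}
\psi=1+e^{-\chi}+\sum_{\ell\ge2,\,m}b_{\ell m}e^{-(\ell+1)\chi}Y_{\ell m},\qquad
b_{\ell m}=\frac{4\pi}{2\ell+1}\sum_jw_j|\vec\rho_j|^\ell\,\overline{Y_{\ell m}}(\hat\rho_j).
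\end{equation}
The first two terms give the Schwarzschild metric. Its areal radius $r$, lapse $\alpha$ and tortoise coordinate $x$ satisfy
\[
r=\cosh^2\frac\chi2,\qquad \alpha=\tanh\frac\chi2,\qquad x=r+\ln(r-1),\qquad a:=\frac{d\chi}{dx}=\frac\alpha r .
\]
A prime will mean $d/dx$. To first order in $b_{\ell m}$, the Schwarzschild spatial metric is multiplied by $1+\sum b_{\ell m}KY_{\ell m}$, where
\begin{equation}\label{eq:K}
K=2r^{-1/2}e^{-k\chi}.
\end{equation}
The close-limit approximation evolves this perturbation with the linearized vacuum equations. Our results are statements about that evolution unless we say otherwise.

If all positions are scaled by $\varepsilon$, then $b_{\ell m}\propto\varepsilon^\ell$ and nonlinear terms begin at order $\varepsilon^4$. Linear theory therefore gives the waveform through order $\varepsilon^3$ for any masses. It also gives every multipole to first order in the small masses when one hole is heavy and the others are light and have $|\vec\rho_j|<1$.

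\subsubsection*{Construction of $\psi_4$}
Let $Z_\ell(t,x)$ be the Zerilli--Moncrief function with time-symmetric data \eqref{eq:K}, normalized as in \cite{MP}. At retarded time $u=t-x$ define the profile
\[
n_\ell(u)=\tfrac12\sqrt{\mu L}\,\lim_{x\to\infty}\partial_tZ_\ell(u+x,x).
\]
The radiation field \cite[Sec.~VI]{MP}, with $\psi_4=\ddot h_+-i\ddot h_\times$, is
\begin{equation}\label{eq:psi4}
r(\dot h_+-i\dot h_\times)=\sum_{\ell,m}b_{\ell m}\,n_\ell(u)\;{}_{-2}Y_{\ell m},\qquad
r\psi_4^{\ell m}=b_{\ell m}\,\dot n_\ell(u).
\end{equation}
Thus the functions $n_\ell$ determine the waves for every $N$. The radiated energy and momentum involve the numbers
\[
e_\ell=\int n_\ell^2\,du,\qquad c_\ell=\int n_\ell n_{\ell+1}\,du .
\]
In particular the energy is
\begin{equation}\label{eq:E}
E=\frac1{16\pi}\sum_{\ell\ge2}e_\ell\sum_m|b_{\ell m}|^2 .
\end{equation}

Chandrasekhar's transformation \cite{Chandra},
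\begin{equation}\label{eq:chandra}
X=\Big(\sigma+\frac{3(r-1)}{r^2(\mu r+3)}\Big)Z_\ell-Z_\ell',\qquad \sigma=\frac{\mu L}6,
\end{equation}
gives a solution of the Regge--Wheeler equation $\partial_t^2X-X''+VX=0$, where
\[
V=a^2(L-3/r)=k^2a^2+V_1,\qquad V_1=-a^2(1/4+3/r).
\]
At $t=0$ we have $\partial_tX=0$ and $\partial_t^2X=-g$. Appendix~\ref{app:A} shows that
\begin{equation}\label{eq:g}
g=\frac{a\,e^{-k\chi}}{3r^{3/2}}\Big[k\Big(L-\frac3r\Big)-\frac32\alpha\Big(L-\frac7r\Big)\Big].
\end{equation}

For $\omega>0$ let $U$ solve $U''=(V-\omega^2)U$, with $U\sim e^{-i\omega x}$ as $x\to-\infty$ and $U\sim Ae^{-i\omega x}+A_{\rm out}e^{i\omega x}$ as $x\to\infty$. Then $|A|^2=1+|A_{\rm out}|^2$. Define the overlap
\[
J(\omega)=\int_{-\infty}^\infty gU\,dx .
\]
The transform $\int_0^\infty e^{i\omega t}\partial_tX\,dt$ is the outgoing Green function of $-\partial_x^2+V-\omega^2$ applied to $-g$. It therefore behaves as $e^{i\omega x}J/(2i\omega A)$ at large $x$. There \eqref{eq:chandra} acts on outgoing waves as multiplication by $\sigma-i\omega$. Hence
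\begin{equation}\label{eq:nhat}
\hat n_\ell(\omega):=\int n_\ell\,e^{i\omega u}du=\frac{\sqrt{\mu L}}{4i\omega(\sigma-i\omega)}\,\frac{J(\omega)}{A(\omega)} .
\end{equation}

\section*{Method}
We evaluate \eqref{eq:nhat} for large $k$, writing
\[
\omega=k\nu=\Omega(k+s).
\]
Lemma~\ref{lem:J} gives $J$, and Lemma~\ref{lem:A} gives $A$ in the window $|s|\le\ln^2k$. Lemma~\ref{lem:out} shows that all other frequencies are negligible.

\subsubsection*{The Overlap with the Initial Data}
For $\beta>0$ let $\tau_*=e^{3\pi i/7}(7/\beta)^{1/7}$, and define
\begin{equation}\label{eq:B}
B(\beta)=\tau_*^{-1/2}\left[\frac1{\Gamma(15/14)}-\frac{\tau_*^2}{2\Gamma(11/14)}+\frac{35\,\tau_*^4}{264\sqrt\pi}\right].
\end{equation}
Inside the horizon $a^2=(r-1)/r^3$ is negative, and we put
\[
G(\nu)=\int_0^1\Big(\sqrt{\nu^2-a^2}-\nu\Big)\frac{r\,dr}{1-r}.
\]

\begin{lemma}\label{lem:J}
Uniformly for $\nu$ in a compact subset of $(0,\infty)$,
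\begin{equation}\label{eq:J}
J=\frac{4\pi}{21}e^{i\pi/4}k^3\nu^{1/2}B(k\nu^2)\,e^{-\pi\omega+ik(\pi-G(\nu))}\big(1+O(k^{-6/7})\big).
\end{equation}
Moreover $|J|\le Ck^3e^{-2\omega}$ for $\nu\ge\Omega$, and $|J|\le Ck^3$ for all $\omega>0$.
\end{lemma}

\begin{proof}
\emph{Step 1: the two bounds.} In the strip $-\pi<\Im x\le0$, the function $r-1$ is the principal Lambert function of $e^{x-1}$. So $r$ is holomorphic, $\Re r>0$, and $-\pi<\arg(r-1)\le\arg r\le0$. Since $\arg a=\frac12\arg(r-1)-\frac32\arg r$, we get $\Re a\ge0$. These functions extend to the line $\Im x=-\pi$, on which the only singular point is $x=-i\pi$, where $r=0$. The product $gU$ decays integrably at both ends of the strip, so the contour of $J$ can be moved within it.

Write $U=e^{k\chi}h$. Then $h''+2kah'+\omega^2h=(V_1-ka')h$. Because $\Re a\ge0$, the quantity $H=|h|^2+|h'|^2/\omega^2$ obeys
\begin{equation}\label{eq:H}
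H'\le\omega^{-1}|V_1-ka'|\,H
\end{equation}
on every horizontal line. On $\Im x=-2$ the initial value is $H=2e^{-4\omega}$. The functions $a'$, $V_1$ and $k^{-3}ge^{k\chi}$ are integrable on this line, uniformly in $k$. This proves the first bound.

On the real line,
\[
U(x)=e^{-i\omega x}+\int_{-\infty}^x\frac{\sin\omega(x-\tilde x)}{\omega}\,V(\tilde x)U(\tilde x)\,d\tilde x .
\]
Since $V\ge0$ and the sine kernel is at most $x-\tilde x$ in modulus, iteration gives $|U|\le U_0$, the solution for $\omega=0$. Also $g>0$, so $|J(\omega)|\le J(0)$. By \eqref{eq:J0}, $J(0)\le Ck^3$.

\emph{Step 2: the contour.} Put $\zeta=(\chi+i\pi)/2$, so that
\[
r=-\sinh^2\zeta,\qquad \alpha=\coth\zeta,\qquad x+i\pi=-\tfrac12\zeta^4+O(\zeta^6).
\]
The left half of the line $\Im x=-\pi$ is the black hole interior $1>r>0$. On it $\zeta$ runs down the imaginary axis from $i\pi/2$ to $0$. The right half leaves $\zeta=0$ in the direction $\arg\zeta=\pi/4$. We integrate along this line and pass $\zeta=0$ on the arc $|\zeta|=k^{-1/7}$. Fix a small $\delta>0$, and let $\mathcal C$ be the part of the contour from $\zeta=i\pi/2$ to the first point of the right half with $|\zeta|=\delta$.

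Define
\[
p=\Big(1-\frac{\nu^2}{a^2}\Big)^{1/2}=\Big(1-\nu^2\frac{\sinh^6\zeta}{\cosh^2\zeta}\Big)^{1/2},\qquad
\Phi=2\int_0^\zeta(p-1)\,d\zeta=-\frac{\nu^2}7\zeta^7+\cdots,
\]
with $p>1$ in the interior. The real part of $\int p\,d\chi$ is constant in the interior. It increases on the rest of $\mathcal C$, where $p$ is close to $1$ and $d\zeta$ points to the right.

We use the Liouville--Green theorem \cite[Ch.~6, Thm.~11.1]{Olver}. For $U''=(q+V_1)U$, along a path on which $q\ne0$ and $\Re\int q^{1/2}dx$ does not decrease, it gives a solution $q^{-1/4}\exp(\int q^{1/2}dx)(1+\epsilon)$ with
\[
|\epsilon|,\ |q^{-1/2}\epsilon'|\le e^{\mathcal V}-1,\qquad
\mathcal V=\int\big|q^{-1/4}(q^{-1/4})''-V_1q^{-1/2}\big|\,|dx| .
\]
The last integral starts at the initial point of the path, which may be at infinity.

Here $q=k^2a^2p^2$. Near $\zeta=0$, the quantities $a$, $V_1$ and $dx/d\zeta$ have orders $\zeta^{-3}$, $\zeta^{-8}$ and $\zeta^3$. At the horizon the integrand of $\mathcal V$ decays exponentially in $x$. Thus $\mathcal V\le Ck^{-1}\int_{\mathcal C}|\zeta|^{-2}|d\zeta|=O(k^{-6/7})$. Matching to $e^{-i\omega x}$ at the horizon, where $ap\to-i\nu$, gives on $\mathcal C$
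\begin{equation}\label{eq:h}
h=\Big(\frac{-i\nu}{ap}\Big)^{1/2}e^{-\pi\omega+ik(\pi-G)}\,e^{k\Phi}\big(1+O(k^{-6/7})\big).
\end{equation}
The square root is positive in the interior. In the constant factor, $e^{-\pi\omega}$ is the value of $e^{-i\omega x}$ at $r=0$, $e^{ik\pi}$ is the value of $e^{-k\chi}$ there, and $-kG$ is the additional phase gathered in the interior.

At the end of $\mathcal C$ we have $\Re\Phi\le-1/C$, so $H^{1/2}\le Ce^{-\pi\omega-k/C}$. By \eqref{eq:H} this bound persists on the rest of the contour, whose contribution is therefore negligible.

On $\mathcal C$ the bracket in \eqref{eq:g} equals $k^3(1+O(k^{-6/7}))$. Also $|e^{k\Phi}|\le C$ there, and $\int_{\mathcal C}|\zeta|^{-3/2}|d\zeta|=O(k^{1/14})$. Using $a\,dx=2\,d\zeta$ we obtain
\begin{gather}
J=\tfrac13e^{-i\pi/4}k^3\nu^{1/2}e^{-\pi\omega+ik(\pi-G)}\big(I+O(k^{-11/14})\big),\label{eq:JI}\\
I=-2\int_{\mathcal C}(\sinh\zeta)^{-3/2}(p\cosh\zeta)^{-1/2}e^{k\Phi}\,d\zeta .\nonumber
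\end{gather}

\emph{Step 3: the saddle point.} On the interior part with $|\zeta|\ge\delta$, the exponent $\Phi$ is imaginary. The functions $(p\cosh\zeta)^{-1/2}$ and $(p-1)^{-1}$ are smooth there, up to and including the horizon. One integration by parts shows that this part of $I$ is $O(1/k)$.

For $|\zeta|\le\delta$ define $\tau$ by $\Phi=-\nu^2\tau^7/7$. The expansions
\[
\frac{\sinh^6\zeta}{\cosh^2\zeta}=\zeta^6\Big(1+\frac{2\zeta^4}{15}+O(\zeta^6)\Big),\qquad
\frac{(\zeta/\sinh\zeta)^{3/2}}{(p\cosh\zeta)^{1/2}}=1-\frac{\zeta^2}2+\frac{7\zeta^4}{40}+O(\zeta^6)
\]
give $\tau=\zeta\big(1+\frac2{165}\zeta^4+O(\zeta^6)\big)$, and then
\[
I=-2\int\tau^{-3/2}\Big(1-\frac{\tau^2}2+\frac{35\tau^4}{264}+O(\tau^6)\Big)e^{-k\nu^2\tau^7/7}d\tau+O(1/k).
\]
The path enters along $\arg\tau=\pi/2$ and leaves near $\arg\tau=\pi/4$. Rotate these two parts to the rays $\arg\tau=4\pi/7$ and $\arg\tau=2\pi/7$. On the connecting arcs $\Re\tau^7$ is positive, apart from a simple zero at $\arg\tau=\pi/2$, so the arcs contribute $O(1/k)$. On the rays the remainder $O(\tau^6)$ contributes $O(k^{-11/14})$.

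For the three explicit terms we extend the rays to infinity, with exponentially small error, and use
\[
\int_{\infty e^{4\pi i/7}}^{\infty e^{2\pi i/7}}\tau^{\gamma-1}e^{-\beta\tau^7/7}d\tau
=\frac{\Gamma(\gamma/7)}7\Big(\frac7\beta\Big)^{\gamma/7}\big(e^{2\pi i\gamma/7}-e^{4\pi i\gamma/7}\big)
=-\frac{2\pi i}7\frac{\tau_*^\gamma}{\Gamma(1-\gamma/7)} .
\]
This is Euler's integral for $\gamma>0$, and it holds for all $\gamma$ by analytic continuation because the path avoids $0$. Taking $\gamma=-\frac12,\frac32,\frac72$ gives $I=\frac{4\pi i}7B(k\nu^2)+O(k^{-11/14})$. Since $|B|$ is of exact order $k^{1/14}$, equation \eqref{eq:JI} becomes \eqref{eq:J}.
\end{proof}

\subsubsection*{Transmission through the Photon Sphere}
The next formula is the parabolic-barrier approximation used in \cite{SW,DO}. We prove it because we need both its phase and its error. Let $\Sigma_0=\frac32\sqrt3+3\ln(2+\sqrt3)$.

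\begin{lemma}\label{lem:A}
Uniformly for $|s|\le\ln^2k$,
\begin{gather*}
\frac1A=\frac{\Gamma(\frac12-is)\,e^{\pi s/2}}{\sqrt{2\pi}}\,e^{i\theta}\big(1+O(k^{-1}\ln^Ck)\big),\\
\theta=\omega\big(\tfrac92+\ln64-2\Sigma_0\big)+s\ln\big(216(2-\sqrt3)^3k\big).
\end{gather*}
\end{lemma}

\begin{proof}
Let $x_0$ be the point $r=3/2$, let $\kappa=k+s$, and define
\begin{equation}\label{eq:P}
P=\Omega\,\frac{(r-\frac32)\sqrt{r+3}}{r^{3/2}},\qquad\text{so that}\qquad
P^2=\Omega^2-a^2,\quad P'=\frac{r-1}{\Omega r^{7/2}\sqrt{r+3}} .
\end{equation}
Then $\omega^2-k^2a^2=\kappa^2P^2+2\kappa sa^2-s^2a^2$. Define an increasing function $z(x)$, and then $F$ and $y$, by
\[
\frac{z^2}4=\int_{x_0}^xP\,dx,\qquad F=\int_{x_0}^x\Big(\frac{a^2}P-\frac{z'}z\Big)dx,\qquad
y=\sqrt\kappa\,\Big(z+\frac s\kappa\,\frac{2F}z\Big).
\]
They are smooth at $x_0$ because $P'=a^2=\Omega^2$ there. As $|x|\to\infty$ we have $z^2\sim4\Omega|x|$ and $F=-\ln|z|+\text{const}+O(1/|x|)$, and these relations can be differentiated. So $y'>0$ for large $k$.

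Since $P=zz'/2$, we have $2PF'+z'^2=2a^2$. Expanding in $s/\kappa$ gives
\[
\big(\tfrac14y^2+s\big)y'^2=\kappa^2P^2+2\kappa sa^2+O\big(s^2\langle x\rangle^{-3/2}\big).
\]
The Schwarzian derivative of $y$ and the function $V_1$ are both $O(\langle x\rangle^{-2})$. Hence, if $D$ solves Weber's equation $D_{yy}+(y^2/4+s)D=0$, then $y'^{-1/2}D(y)$ solves our radial equation with a potential $V-\mathcal R$, where $|\mathcal R|\le C\langle s\rangle^2\langle x\rangle^{-3/2}$.

Put $\vartheta=y^2/4+s\ln|y|$. Consider the solution with $D\sim|y|^{-1/2}e^{i\vartheta}$ as $y\to-\infty$. By the connection formula for the parabolic cylinder function $D_{-1/2+is}$ \cite[\S16.5]{WW}, the coefficient of $y^{-1/2}e^{-i\vartheta}$ in it as $y\to+\infty$ is $\sqrt{2\pi}\,e^{-\pi s/2}/\Gamma(\frac12-is)$. By Appendix~\ref{app:B}, $\vartheta-\omega|x|\to\theta_\pm$ as $x\to\pm\infty$, with $\theta_++\theta_-=\theta+O(s^2/k)$. Also $|y|y'\to2\omega$ at both ends. This proves the formula for the potential $V-\mathcal R$.

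It remains to restore $\mathcal R$. The time-dependent propagator of $-\partial_y^2-y^2/4$ has a kernel of modulus $(4\pi\sinh t)^{-1/2}$, which is integrable over $t>0$. So the outgoing Green function of Weber's equation is bounded, uniformly for real $s$. This Green function is a product of two solutions. For $|y|\ge C\langle s\rangle^{1/2}$ both have the oscillatory Liouville--Green form, with amplitude comparable to a multiple of $|y|^{-1/2}$. The bound therefore improves to $C\langle s\rangle^{1/2}\langle y\rangle^{-1/2}\langle\tilde y\rangle^{-1/2}$.

Let $\mathcal G_\xi$ and $A_\xi$ be the outgoing Green function and the incoming amplitude for the potential $V-\mathcal R+\xi\mathcal R$, with $0\le\xi\le1$. We have shown that
\[
|\mathcal G_0(x,\tilde x)|\le d(x)\,d(\tilde x),\qquad
d^2=\frac{C\langle s\rangle^{1/2}}{y'\langle y\rangle}\le\frac{C\langle s\rangle^{1/2}}{\sqrt k+k\min(|x-x_0|,1)} .
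\]
Hence $\int|\mathcal R|\,d^2\,dx=O(k^{-1}\ln^Ck)$. The Born series then converges and gives $|\mathcal G_\xi|\le2d(x)d(\tilde x)$. The first-order perturbation formula $\partial_\xi\ln A_\xi=\int\mathcal R(x)\mathcal G_\xi(x,x)\,dx$ now yields $A_1/A_0=1+O(k^{-1}\ln^Ck)$.
\end{proof}

\subsubsection*{The Remaining Frequencies}
\begin{lemma}\label{lem:out}
The integral of $|\hat n_\ell|^2$ over $\omega>0$ with $|s|\ge\ln^2k$ is $O(k^{-j}e^{-2\pi k\Omega})$ for every $j$.
\end{lemma}

\begin{proof}
We first show that, for large $k$ and $s\le-\ln^2k$,
\begin{equation}\label{eq:tunnel}
\frac1{\omega|A|}\le Ce^{-3.4\,k(\Omega-\nu)} .
\end{equation}
The potential has a single maximum, and $V>\omega^2$ on an interval $(x_1,x_2)$. The derivative of $|U'|^2+(\omega^2-V)|U|^2$ is $-V'|U|^2$. Comparison with the limits at $\mp\infty$ gives $|U'(x_1)|^2\le2\omega^2$ and $|U'(x_2)|^2\le4\omega^2|A|^2$. The real solution $\varphi=\omega^{-1}\Im\big(\overline{U'(x_2)}\,U\big)$ thus satisfies
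\[
\varphi(x_2)=1,\qquad \varphi'(x_2)=0,\qquad |\varphi'(x_1)|\le\sqrt8\,\omega|A| .
\]
It is positive and convex on $(x_1,x_2)$. If $V-\omega^2\ge\gamma^2$ on a subinterval of length $\Delta$, then $|\varphi'(x_1)|\ge\gamma\sinh\gamma\Delta$. We choose the subinterval as follows, ignoring $V_1$ for the moment.
\begin{itemize}
\item If $\nu\ge\Omega/2$, take the set $P^2\le(\Omega^2-\nu^2)/2$ and $\gamma^2=k^2(\Omega^2-\nu^2)/2$. By \eqref{eq:P}, $P'\le0.4\,(1.4)^{-7/2}/(2\Omega)<1/6$. So $\gamma\Delta\ge6k(\Omega^2-\nu^2)\ge2\sqrt3\,k(\Omega-\nu)$.
\item If $\nu\le\Omega/2$, take $1.1\le r\le3$. There $a^2\ge\Omega^2/2$, and $\Delta=1.9+\ln20>4.89$. Take $\gamma^2=k^2(\Omega^2/2-\nu^2)\ge k^2(\Omega-\nu)^2/2$. So $\gamma\Delta\ge3.45\,k(\Omega-\nu)$.
\end{itemize}
In both cases $\gamma\to\infty$, and the bounded term $V_1$ changes $\gamma$ by a factor $1-o(1)$. This proves \eqref{eq:tunnel}.

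By \eqref{eq:nhat}, $|\hat n_\ell|\le C|J|/(\omega|A|)$. Lemma~\ref{lem:J}, the bound \eqref{eq:tunnel} and $|A|\ge1$ give, outside the window,
\[
|\hat n_\ell|\le Ck^4\times
\begin{cases}
e^{-3.23\,k\Omega}, & \nu\le\Omega/20,\\
e^{-\pi k\Omega-(3.4-\pi)\Omega|s|}, & \Omega/20\le\nu\le2\Omega,\\
e^{-2\omega}, & \nu\ge2\Omega .
\end{cases}
\]
Squaring and integrating completes the proof.
\end{proof}

\section*{Results and Discussions}
Let $B_k=B(4k/27)$, with $B$ as in \eqref{eq:B}, and define
\[
\lambda=216(2-\sqrt3),\qquad u_*=\tfrac32+\ln4-3\sqrt3-6\ln(2+\sqrt3),\qquad \Theta=\Omega\,(u-u_*-i\pi).
\]

\begin{theorem}
For any number of holes, with any masses and positions, the close-limit waveform is $r\psi_4^{\ell m}=b_{\ell m}\dot n_\ell(u)$. As $\ell\to\infty$, the function
\begin{equation}\label{eq:main}
\boxed{\;\tilde n_\ell(u)=(-1)^\ell\,\frac27\sqrt{2\pi\Omega\lambda k}\;
\Re\Big[B_k\exp\Big(-\big(ik+\tfrac12\big)\Theta+i\lambda k\,e^{-\Theta}\Big)\Big]\;}
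\end{equation}
satisfies $\|n_\ell-\tilde n_\ell\|=O(k^{-6/7})\,\|\tilde n_\ell\|$ in $L^2(\mathbb R,du)$. The same estimate holds for the time derivatives. Furthermore,
\begin{align}
e_\ell&=\frac{2\pi|B_k|^2}{49\sin\pi\Omega}\,e^{-4\pi k/\sqrt{27}}\big(1+O(k^{-6/7})\big),\label{eq:e}\\
\frac{c_\ell}{\sqrt{e_\ell e_{\ell+1}}}&=-\Re\big[\Gamma(1-i)\,(2\lambda k\sin\pi\Omega)^{i}\big]+O(k^{-6/7}).\label{eq:c}
\end{align}
\end{theorem}

\begin{proof}
In the window $|s|\le\ln^2k$, the first factor of \eqref{eq:nhat} is $3/(2i\Omega k^3)$, and $\nu^{1/2}B(k\nu^2)$ is $\Omega^{1/2}B_k$, both with relative error $O(k^{-1}\ln^2k)$. Equation \eqref{eq:G} gives
\[
\theta-kG(\nu)=\omega u_*+s\ln(\lambda k)+O(s^2/k),
\]
and $e^{ik\pi}=i(-1)^\ell$. So Lemmas~\ref{lem:J} and~\ref{lem:A} give, with relative error $O(k^{-6/7})$,
\begin{equation}\label{eq:spec}
\hat n_\ell\simeq\frac{(-1)^\ell}7\sqrt{\frac{2\pi}\Omega}\;e^{i\pi/4}B_k\,e^{-\pi\omega+i\omega u_*}(\lambda k)^{is}e^{\pi s/2}\,\Gamma(\tfrac12-is).
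\end{equation}
The squared modulus of the right side is
\[
\frac{2\pi^2|B_k|^2}{49\,\Omega}\,e^{-2\pi k\Omega}\,\frac{e^{\pi(1-2\Omega)s}}{\cosh\pi s}.
\]
It decays exponentially in $|s|$, because $0<\Omega<1$. Together with Lemma~\ref{lem:out}, this shows that \eqref{eq:spec} holds in $L^2(0,\infty)$ with the same relative error, and that its right side may be extended to all real $s$. A further factor $\omega$ does not affect these estimates, which covers the time derivative. Equation \eqref{eq:e} follows from $e_\ell=\pi^{-1}\int_0^\infty|\hat n_\ell|^2d\omega$ and
\[
\int_{-\infty}^\infty\frac{e^{\pi(1-2\Omega)s}}{\cosh\pi s}\,ds=\frac1{\sin\pi\Omega}.
\]

Next, $n_\ell=\pi^{-1}\Re\int_0^\infty\hat n_\ell e^{-i\omega u}d\omega$, and $e^{-\pi\omega-i\omega(u-u_*)}=e^{-i(k+s)\Theta}$. Put $\eta=-i\lambda ke^{-\Theta}$. Its argument is $\pi\Omega-\pi/2$, so $\Re\eta=|\eta|\sin\pi\Omega>0$. Mellin inversion of Euler's integral gives
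\[
\int_{-\infty}^\infty\Gamma(\tfrac12-is)\,\eta^{is}\,ds=2\pi\eta^{1/2}e^{-\eta}.
\]
Thus the inverse transform of \eqref{eq:spec} is \eqref{eq:main}, and Plancherel's theorem gives the error bound.

Finally, write \eqref{eq:main} as $\tilde n_\ell=\Re\mathcal N_\ell$. Up to an exponentially small relative error, $\mathcal N_\ell$ contains only positive frequencies. Also $\mathcal N_{\ell+1}=-e^{-i\Theta}\mathcal N_\ell$ with relative $L^2$ error $O(1/k)$. So, within the stated error, the left side of \eqref{eq:c} is minus the real part of the mean of
\[
e^{i\Omega(u-u_*)}=(\lambda k/|\eta|)^i
\]
with respect to the weight $|\mathcal N_\ell|^2du\propto e^{-2|\eta|\sin\pi\Omega}\,d|\eta|$. That mean is $\Gamma(1-i)(2\lambda k\sin\pi\Omega)^i$.
\end{proof}

The envelope of \eqref{eq:main} rises as a double exponential, peaks at $\Omega(u-u_*)=\ln(2\lambda k\sin\pi\Omega)$, and then decays exponentially. Expanding $\exp(i\lambda ke^{-\Theta})$ displays the eikonal quasinormal frequencies $\Omega[k-i(n+\frac12)]$ for all overtones $n$. At leading order, \eqref{eq:e} and \eqref{eq:c} read
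\[
e_\ell\approx0.0851\,k^{1/7}e^{-4\pi k/\sqrt{27}},\qquad
\frac{c_\ell}{\sqrt{e_\ell e_{\ell+1}}}\approx-0.522\cos(\ln k-1.297).
\]
In particular $c_\ell$ changes sign infinitely often. When a light hole merges with a heavy one, successive ranges of multipoles push the remnant in opposite directions.

\subsubsection*{Comparison with Published Values}
For two equal holes at $\pm z_0$, equation \eqref{eq:E} gives the quadrupole energy
\[
E/M=25.6\,e_2\,[(z_0/M)^2/4]^2 .
\]
The numerical value of the coefficient $25.6\,e_2$ is $0.0251$ \cite{PP,AbP}. Setting $k=5/2$ in \eqref{eq:e} gives $0.029$. The first term of \eqref{eq:B} alone would give $0.006$, so the two corrections matter at low $\ell$. At the same $k$, equation \eqref{eq:c} gives $c_2<0$, which is the sign found numerically in \cite{AnP}. The theorem is asymptotic and does not guarantee either agreement. The neglected terms are not individually small at $\ell=2$, and they partly cancel.

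\subsubsection*{Convergence of the Close-Limit Series}
The expansion \eqref{eq:b} represents the data on the whole exterior only when every $|\vec R_j|<M/2$. In practice the series \eqref{eq:E} is also used for wider configurations \cite{AbP,AnP}. The theorem determines exactly how far it converges.

\begin{corollary}
For any number of holes with positive masses, the series \eqref{eq:E} converges if and only if
\begin{equation}\label{eq:radius}
\max_j|\vec R_j|<\tfrac12M\,e^{2\pi/\sqrt{27}}\approx1.675\,M .
\end{equation}
\end{corollary}

\begin{proof}
Let $\rho=\max_j|\vec\rho_j|$. The addition theorem gives, in terms of Legendre polynomials,
\[
\sum_m|b_{\ell m}|^2=\frac{4\pi}{2\ell+1}\sum_{i,j}w_iw_j|\vec\rho_i|^\ell|\vec\rho_j|^\ell P_\ell(\hat\rho_i\cdot\hat\rho_j)\le\frac{4\pi\rho^{2\ell}}{2\ell+1}.
\]
For even $\ell$ we have $P_\ell(\pm1)=1$, while $P_\ell\to0$ pointwise on $(-1,1)$. So the sum is at least $\rho^{2\ell}/(C\ell)$ for large even $\ell$. By \eqref{eq:e}, the terms of \eqref{eq:E} are bounded above by a multiple of $\ell^{-6/7}(\rho e^{-\pi\Omega})^{2\ell}$, and the even terms are eventually bounded below by such a multiple. The series therefore converges exactly when $\rho<e^{\pi\Omega}$.
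\end{proof}

For an equal-mass binary this radius is about four times the value $z_0\approx0.4M$ at which the common apparent horizon disappears \cite{AbP}. Convergence does not imply accuracy, so \eqref{eq:radius} is an outer limit for the method.

\subsubsection*{Three Black Holes and the Recoil}
Let $Q_{ab}$ and $O_{abc}$ be the symmetric trace-free parts of $\sum_jw_j\vec\rho_j^{\,\otimes2}$ and $\sum_jw_j\vec\rho_j^{\,\otimes3}$, and put $S_a=O_{abc}Q_{bc}$.

\begin{corollary}
If the positions are scaled by $\varepsilon\to0$, the recoil velocity is
\begin{equation}\label{eq:kick}
\vec v=-\frac{\sqrt5}{14}\,c_2\,\vec S+O(\varepsilon^7),
\end{equation}
where $\vec S$ scales as $\varepsilon^5$. For three distinct holes of equal mass, $\vec S=0$ if and only if they form an equilateral triangle or one lies midway between the other two.
\end{corollary}

\begin{proof}
The momentum flux of \eqref{eq:psi4} couples only consecutive values of $\ell$. The terms $(\ell,\ell+1)$ with $\ell\ge3$ sum to $O(\varepsilon^7)$, by \eqref{eq:e} and $|c_\ell|\le\sqrt{e_\ell e_{\ell+1}}$. The term $(2,3)$ is a vector bilinear in $Q$ and $O$, so by rotational covariance it is a multiple of $\vec S$.

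To fix the multiple, place the holes on the $z$-axis and let $q_\ell=\sum_jw_j\rho_{j,z}^\ell$. Then $S_z=\frac25q_2q_3$ and $b_{\ell0}=q_\ell\sqrt{4\pi/(2\ell+1)}$. The matrix element of the cosine of the polar angle between ${}_{-2}Y_{20}$ and ${}_{-2}Y_{30}$ is $1/\sqrt7$. The radiated momentum is therefore
\[
\frac{b_{20}b_{30}c_2}{8\pi\sqrt7}=\frac{q_2q_3c_2}{14\sqrt5}.
\]
Division by $-M=-\frac12$ gives \eqref{eq:kick}.

For coplanar holes, regard $\rho_j$ and $S$ as complex numbers and let $I_{mn}=\sum_jw_j\rho_j^m\bar\rho_j^{\,n}$. The tensor $Q$ acts in the plane by $\rho\mapsto I_{11}\rho/6+I_{20}\bar\rho/2$. Hence
\[
S=\sum_jw_j\Big[(\rho_j\cdot Q\rho_j)\rho_j-\tfrac25|\rho_j|^2Q\rho_j\Big]
=\tfrac1{10}I_{11}I_{21}+\tfrac1{20}I_{20}I_{12}+\tfrac14I_{02}I_{30}.
\]
Three equal masses centered at the origin can be written as $\rho_j=p_1e^{2\pi ij/3}+p_2e^{-2\pi ij/3}$. Then
\[
I_{11}=|p_1|^2+|p_2|^2,\quad I_{20}=2p_1p_2,\quad I_{21}=p_1^2\bar p_2+p_2^2\bar p_1,\quad I_{30}=p_1^3+p_2^3,
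\]
and so
\begin{equation}\label{eq:S}
5S=\big(3|p_1|^2+|p_2|^2\big)p_1^2\bar p_2+\big(|p_1|^2+3|p_2|^2\big)p_2^2\bar p_1 .
\end{equation}
The case $p_1p_2=0$ is the equilateral triangle. Otherwise the two terms have equal modulus only if
\[
(|p_1|-|p_2|)\big(3|p_1|^2+2|p_1p_2|+3|p_2|^2\big)=0,
\]
and they then cancel exactly when $p_1^3+p_2^3=0$. Since $p_1^3+p_2^3=\rho_1\rho_2\rho_3$, this means that one hole is at the center of mass.
\end{proof}

For $N=2$, equation \eqref{eq:kick} is the leading term in \cite{AnP}. We rely on their numerical result for the fact that $c_2\neq0$. With it, three sufficiently close equal holes recoil in every configuration except the two listed above.

In those two configurations the recoil vanishes in the full nonlinear theory, at any separation. Indeed, an isometry of the initial data extends to the maximal Cauchy development, and neither symmetry group fixes a nonzero vector. For the same reason, no pair in an equilateral triangle can merge before the other pairs in a slicing that respects the symmetry. The early pair merger and the recoil seen in \cite{Alotaibi} therefore cannot occur for exactly equilateral data. A likely cause is the grid used there, which has two azimuthal points, although a triangle is not axisymmetric about any axis. Equation \eqref{eq:S} shows that a small distortion $p_2$ of the triangle already produces a recoil at first order.

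The waveform of the equilateral triangle follows from \eqref{eq:b}. Take the polar axis normal to its plane. Since $P_2(0)=-\frac12$, its only quadrupole mode is $(2,0)$, and this is $-\frac12$ times the mode of an equal-mass binary on the axis with the same $M$ and $|\vec R_j|$. The triangle thus radiates one quarter of the binary's energy at leading order. Its first non-axisymmetric modes are $(3,\pm3)$.

To conclude, the high multipoles of a close merger from rest have the explicit waveform \eqref{eq:main} for any number of holes, and this fixes the exact domain of convergence of the close-limit energy. The same profiles apply to Misner data \cite{AbP}. We have not bounded the error at a given small $\ell$, and we have not treated the nonlinear couplings that contribute to $\ell\ge4$ when the masses are comparable. These are natural directions for future work.

\begin{appendices}
\section{}\label{app:A}
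Here a subscript $r$ denotes $d/dr$.

\medskip\noindent
1. The function \eqref{eq:K} satisfies
\[
K_r=-\Big(\frac k{r\alpha}+\frac1{2r}\Big)K,\qquad r(r-1)K_{rr}+\big(2r-\tfrac32\big)K_r=LK .
\]
The second equation is the linearized Hamiltonian constraint.

\medskip\noindent
2. For a conformal perturbation, the Zerilli--Moncrief function \cite[Eq.~(4.23)]{MP} is initially
\[
Z_\ell=\frac{2r}L\Big[K+\frac{2(r-1)}{\mu r+3}(K-rK_r)\Big]=\frac{2r\,T}{L(\mu r+3)},\qquad T=(Lr+1)K-2r(r-1)K_r .
\]
The constraint gives $T_r=L(rK_r-K)$. By \eqref{eq:chandra}, the initial value of $X$ is
\[
f=\frac{\mu rT-6(r-1)(rK_r-K)}{3(\mu r+3)}=\frac13\big[(Lr-2)K-2r(r-1)K_r\big].
\]

\medskip\noindent
3. We have $f_r=\frac13[(Lr-3)K_r-LK]$. Using the constraint once more,
\[
g=Vf-\alpha^2(\alpha^2f_r)_r=\frac{\alpha^2}{6r^2}\Big[\Big(\frac{12}r-2L\Big)K-(Lr-3)K_r\Big].
\]
Substituting for $K$ and $K_r$ gives \eqref{eq:g}.

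\medskip\noindent
4. The static solution is $U_0=r^3\,{}_2F_1(2-\ell,\ell+3;1;1-r)$. At large $r$,
\[
U_0\sim\binom{2\ell}{\ell-2}r^{\ell+1},\qquad f\sim\tfrac13(\ell+1)(\ell+2)(4r)^{-\ell}.
\]
Since $gU_0=(fU_0'-f'U_0)'$, and $fU_0'-f'U_0$ vanishes at the horizon,
\begin{equation}\label{eq:J0}
J(0)=\frac{(2\ell+1)(\ell+1)(\ell+2)}{3\cdot4^\ell}\binom{2\ell}{\ell-2}.
\end{equation}

\section{}\label{app:B}
\noindent
1. With $v=\sqrt{r/(r+3)}$, define
\[
\Sigma=\sqrt{r(r+3)}+\ln\frac{1+v}{1-v}-\ln\Big|\frac{2v-1}{2v+1}\Big|,\qquad
\Lambda=\ln\Big|\frac{\sqrt3\,v-1}{\sqrt3\,v+1}\Big| .
\]
Differentiation gives $P\,dx=\Omega\,d\Sigma$ and $(a^2/P)\,dx=d\Lambda$ on both sides of the horizon. Up to terms that vanish in the limit, the values are
\[
\begin{array}{c|cccc}
 & r\to0 & r\to1 & r\to3/2 & r\to\infty\\ \hline
\Sigma & 0 & -\Re x+3+\ln16 & \Sigma_0 & x+\frac32+\ln4\\
\Lambda & 0 & 2\ln(2-\sqrt3) & \ln(|x-x_0|/27) & \ln(2-\sqrt3)
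\end{array}
\]

\medskip\noindent
2. In Lemma~\ref{lem:A}, $\kappa z^2/4=\omega(\Sigma-\Sigma_0)$. Near $x_0$ we have $z\sim\sqrt2\,\Omega(x-x_0)$, which fixes the constant in $F+\ln|z|=\Lambda+\frac12\ln216$. As $|x|\to\infty$,
\[
\vartheta=\omega(\Sigma-\Sigma_0)+s\Lambda+\tfrac12s\ln(216\kappa)+o(1).
\]
Therefore
\begin{align*}
\theta_+&=\omega\big(\tfrac32+\ln4-\Sigma_0\big)+s\ln(2-\sqrt3)+\tfrac12s\ln(216\kappa),\\
\theta_-&=\omega\big(3+\ln16-\Sigma_0\big)+2s\ln(2-\sqrt3)+\tfrac12s\ln(216\kappa).
\end{align*}

\medskip\noindent
3. The quantity $kG(\omega/k)=\int\big(\sqrt{\omega^2-k^2a^2}-\omega\big)|dx|$, integrated over $0<r<1$, is smooth and homogeneous of degree one in $(\omega,k)$. Expanding in $k$ about $\kappa=\omega/\Omega$ gives
\begin{align}
kG(\nu)&=\kappa\int\big(|P|-\Omega\big)|dx|+s\int\frac{a^2}{|P|}\,|dx|+O(s^2/k)\nonumber\\
&=\omega(3+\ln16)+2s\ln(2-\sqrt3)+O(s^2/k).\label{eq:G}
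\end{align}
\end{appendices}

\end{document}
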